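\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cX}{\overline{\mathbb X}}
\newcommand{\cY}{\overline{\mathbb Y}}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathscr W}
\newcommand{\Ro}{\mathscr R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Monotone Sobolev mappings onto arbitrary Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec and Onninen proved that a monotone $\W^{1,p}$-mapping onto a
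Lipschitz domain, $1<p<\infty$, is a uniform and strong limit of
homeomorphisms with the same boundary values. We prove this for all Jordan
domains in the plane or on surfaces, with no boundary regularity, and for
all $1\le p<\infty$. If the boundary values may change, the approximating
maps can be taken to be homeomorphisms of the closures when $1\le p\le2$.
This last statement fails for every $p>2$.
\end{abstract}
\maketitle

\section{Introduction}

An energy-minimizing sequence of homeomorphisms may lose injectivity in the
limit. Parts of the body get squeezed to points, or pressed against the
boundary of the target. One therefore minimizes over the larger class of
monotone mappings. To know that this does not lower the infimum, one needs
to approximate monotone Sobolev mappings strongly by homeomorphisms.

\medskip
\textbf{Monotone Mappings.} A continuous surjection between compact metric
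spaces is \emph{monotone} if its fibers are connected. We work in the
setting of \cite{IO}. Thus $\mathscr X$ and $\mathscr Y$ are closed
oriented Riemannian surfaces of class $\mathscr C^1$, and $\mathscr Y$ is
embedded in a Euclidean space. A \emph{Jordan domain} is the complement of
finitely many, possibly zero, disjoint closed topological disks. Throughout,
$\X\subset\mathscr X$ and $\Y\subset\mathscr Y$ are Jordan domains of the
same topological type, unless stated otherwise.

\begin{theorem}[Youngs \cite{Yo}]\label{Youngs}
A map $\cX\to\cY$ is monotone if and only if it is a uniform limit of
homeomorphisms of $\cX$ onto $\cY$.
\end{theorem}

\textbf{Sobolev Approximation without Boundary Regularity.} Our main result
is the following.

\begin{theorem}\label{main}
Let $1\le p<\infty$, and let $h\colon\cX\to\cY$ be a monotone map of class
$\W^{1,p}(\X)$. There are monotone maps $h_j\colon\cX\to\cY$ such that
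\begin{itemize}
\item[(i)] $h_j$ maps $\X$ homeomorphically onto $\Y$,
\item[(ii)] $h_j\to h$ uniformly on $\cX$,
\item[(iii)] $h_j\to h$ strongly in $\W^{1,p}(\X)$,
\item[(iv)] $h_j=h$ on $\partial\X$.
\end{itemize}
For bounded planar domains the maps $h_j\colon\X\to\Y$ can be taken to be
$\mathscr C^\infty$-diffeomorphisms.
\end{theorem}

The boundary of $\Y$ may be nonrectifiable or have positive area, and $h$
may press an open subset of $\X$ into it. The theorem of Iwaniec and
Onninen \cite{IO} is the case where $\Y$ is Lipschitz and $p>1$. Their proof
flattens $\partial\Y$ by bi-Lipschitz maps and uses $p$-harmonic
replacement, so it relies on both hypotheses. De Philippis and Pratelli
\cite{DP} reached $p=1$, and also treated discontinuous maps, for
bi-Lipschitz domains and bi-Lipschitz boundary data. They mention a
forthcoming paper on $p=1$, which we have not seen, and they ask in
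\cite[Remark 1.5]{DP} about monotone boundary data. Theorem \ref{main}
covers such data for continuous maps. For arbitrary Jordan targets, the
boundary homeomorphisms of the circle that have a homeomorphic Sobolev
extension were characterized in \cite{KOX} for $p>1$ and in \cite{KLZZ} for
$p=1$. Those results concern existence of an extension, not approximation
of a given map.

In Youngs' theorem the approximating maps are injective on the boundary as
well. We find the exact range of exponents in which this survives.

\begin{theorem}\label{closed}
If $1\le p\le2$, every monotone map $\cX\to\cY$ of class $\W^{1,p}(\X)$ is
a uniform and strong $\W^{1,p}$-limit of homeomorphisms of $\cX$ onto
$\cY$. For each $p>2$ this fails for some pair of planar Jordan domains and
some smooth monotone map.
\end{theorem}

Iwaniec, Kovalev and Onninen \cite{IKO2} proved this for $p=2$ and planar
inner chordarc targets. They asked about arbitrary Jordan targets and about
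other exponents \cite[Questions 1.4 and 1.5]{IKO2}. Theorem \ref{closed}
answers the approximation part of the first question, and shows how far the
answer extends to other exponents. We do not treat the side conditions (b)
and (c) of their Theorem 1.1.

\begin{remark}
The reduction to pre-cells comes from \cite{IO}. The plan of making the map
injective on a grid, and then filling the meshes with shortest paths, comes
from \cite{HP} and \cite{DP}. Step 4 below adapts the target grid of
\cite{DP}. The main new ingredient is Step 2. It lifts the image of an
infinite grid off an arbitrary Jordan curve, at almost no cost in length and
without moving the boundary values. We use the theorem of \cite{IO} itself
only for Lipschitz maps of a triangle onto a polygon.
\end{remark}

\section{Topological Preliminaries}

We use the Schoenflies theorem freely, together with three standard facts.
A homeomorphism between planar domains is a uniform limit of piecewise
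linear ones onto the same target \cite[\S6]{Mo}. A monotone map between
Jordan curves extends to a map of the closed disks that is a homeomorphism
of their interiors. Two disjoint continua in a closed disk cannot join
linked pairs of boundary points.

\subsection*{Cells and Pre-cells}
A \emph{cell} is a simply connected Jordan domain $\mathcal Q\subset\Y$ such
that $\overline{\mathcal Q}\cap\partial\Y$ is empty or a closed arc. Let
$\mathcal Q_+$ be the union of $\mathcal Q$ and that arc without its ends.
For a monotone map $h\colon\cX\to\cY$, the \emph{pre-cell} of $\mathcal Q$
is $\mathcal U=h^{-1}(\mathcal Q_+)\cap\X$. The following is proved in
\cite[Section 2]{IO}, with no regularity assumptions. The map $h$ restricts
to a monotone map $\partial\X\to\partial\Y$ and extends to a monotone map
$\mathscr X\to\mathscr Y$, under which preimages of open disks are simply
connected. Pre-cells are simply connected domains. Finally, there is a
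monotone map, called a \emph{replacement}, that equals $h$ off $\mathcal U$
and takes $\mathcal U$ homeomorphically onto $\mathcal Q$.

Call a point of $\Y$ \emph{good} if its fiber is a single point. Call a
point of $\partial\Y$ \emph{good} if its fiber lies in $\partial\X$. A
replacement makes all points of $\mathcal Q_+$ good and changes no other
fiber.

\begin{lemma}\label{precell}
On $\mathcal U$, the map $h$ is a uniform limit of homeomorphisms of
$\mathcal U$ onto $\mathcal Q$.
\end{lemma}
\begin{proof}
Identify $\overline{\mathcal Q}$ with a square, the boundary arc, if any,
being its bottom side. Write $\mathcal Q_+$ as a finite union of sets
$\mathcal Q^i_+$, where the $\mathcal Q^i$ are small rectangular cells
forming four families of disjoint ones. Make replacements in them, one
family after another. All points of $\mathcal Q_+$ become good, and each
value of $h$ moves by at most $4\max\diam\mathcal Q^i$.
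\end{proof}

\subsection*{Pockets}
Let $\Y\subset\C$ be a bounded simply connected Jordan domain, and fix
$y_*\in\Y$. A \emph{crosscut} is a closed arc $\sigma$ that has its ends on
$\partial\Y$ and otherwise lies in $\Y$. If $y_*\notin\sigma$, the
\emph{pocket} $P$ of $\sigma$ is the component of $\Y\setminus\sigma$ that
misses $y_*$. The set $P_+=\overline P\setminus\sigma$ is open in $\cY$,
with relative boundary $\sigma$. Since $\partial\Y$ is a Jordan curve,
$\diam P\to0$ uniformly as $\diam\sigma\to0$.

\begin{lemma}\label{pockets}
Let $H_1,\dots,H_m$ be disjoint compact convex sets that miss $y_*$, each
with an interior point outside $\cY$. The closures of the components of
$\Y\cap\partial H_i$ are crosscuts. The sets $P_+$ belonging to their
maximal pockets are disjoint and cover $\cY\cap\bigcup\inte H_i$. Only
finitely many of them exceed any given diameter.
\end{lemma}
\begin{proof}
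The exterior of $\Y$ is connected, so it contains an arc of each
$\partial H_i$. Hence the components give crosscuts. They are disjoint in
$\Y$ and have finite total length. So their pockets are nested or disjoint,
only finitely many are large, and each lies in a maximal one. The set
$\Y\cap\bigcup\partial H_i$ separates any $y\in\Y\cap\inte H_i$ from $y_*$.
As $\Y$ is simply connected, one of its components does so too, and $y$ lies
in a pocket. A point of $\partial\Y\cap\inte H_i$ has a neighborhood in
$\cY$ whose trace on $\Y$ is a connected subset of $\inte H_i$. That trace
lies in one maximal pocket $P$, so the point is in $P_+$.
\end{proof}

\subsection*{Monotone Retractions}
\begin{lemma}\label{tree}
Let $W$ be a closed topological disk, and let $u\colon W\to\mathbb R$ be
continuous and injective on an arc $s\subset\partial W$. There is a monotone
retraction $R\colon W\to s$ such that
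\[
\osc_E(u\circ R)\le\osc_E u\qquad\text{for every connected }E\subset W .
\]
Its restriction to the complementary arc of $\partial W$ is monotone. If
$u$ is injective on an arc $s'$ whose ends lie in the same components of
level sets of $u$ as the ends of $s$, then $u\circ R=u$ on $s'$.
\end{lemma}
\begin{proof}
Let $q$ be the quotient map that collapses the components of the level sets
of $u$. It is monotone, and $q(W)$ is a dendrite, the Kronrod tree of $u$
\cite{Kr,Wh}. The map $q$ embeds $s$. Follow $q$ by the first-point
retraction of the dendrite onto the arc $q(s)$, which is monotone, and then
by $(q|_s)^{-1}$. This defines $R$. The first-point retraction takes a
connected set either to a point or to a subset of itself, which gives the
inequality. If a fiber of $R$ met the complementary arc in a disconnected
set, it would be linked with another fiber, since every fiber meets $s$.
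Finally, $q(s')=q(s)$, because an arc in a dendrite is determined by its
ends.
\end{proof}

\section{Analytical Requisites}

Let $\Ro^p(\X)$ be the space of maps continuous on $\cX$ and of class
$\W^{1,p}(\X)$, with the norm $\sup|h|+\|Dh\|_p$. Convergence in this norm
is preserved by $\mathscr C^1$ changes of coordinates. Recall also that a
continuous function which vanishes off an open set $U$ and belongs to
$\W^{1,p}(U)$ is globally of class $\W^{1,p}$, with zero gradient almost
everywhere off $U$. We write $\ell_\varphi(I)$ for the length of the path
$\varphi|_I$. Constants $C$ depend at most on $p$.

\subsection{Triangulations}
\begin{lemma}\label{grid}
Let $\X\subset\C$ be a bounded domain, $h\in\Ro^p(\X)$ and $\eps>0$. There
is a locally finite triangulation of $\X$ by triangles $T$ with angles
bounded below by an absolute constant and with diameters
$r_T\le\min\{\eps,\dist(T,\partial\X)\}$, and there are matrices $A_T$, such
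that $h$ is absolutely continuous on every edge, $\osc_Th\le\eps$, and
\begin{equation}\label{good}
\sum_T\Big(\int_T|Dh-A_T|^p+r_T^2\,b_T^p\Big)\le\eps^p,\qquad
b_T=\frac1{r_T}\int_{\partial T}|\partial_\tau h-A_T\tau|\,ds .
\end{equation}
Here $\tau$ is the unit tangent.
\end{lemma}
\begin{proof}
Take a dyadic Whitney decomposition of small mesh. Triangulate each square
by joining its center to the vertices on its boundary. Move the vertices
independently, each uniformly in a disk whose radius is a small fixed
multiple of its shortest edge. The result is still a triangulation of $\X$.
All possible positions of a triangle $T$ lie in a set $T^*\subset\X$ of
diameter at most $Cr_T$, and these sets have bounded overlap. Let $A_T$ be
the mean of $Dh$ over $T^*$. Almost surely $h$ is absolutely continuous on
all edges, with $\partial_\tau h=Dh\,\tau$. For each $t$, the point
$(1-t)v+tw$ of an edge $[v,w]$ has probability density at most $Cr_T^{-2}$.
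So the expected value of the sum in \eqref{good} is at most
$C\sum\int_{T^*}|Dh-A_T|^p$. This tends to zero with the mesh.
\end{proof}

\subsection{Geodesic Cones}
\begin{lemma}\label{cone}
Let $T$ be a triangle as above, of diameter $r$. Let
$\psi\colon\partial T\to\C$ be injective and piecewise linear, with constant
speed on each side, and let $\Pi$ be the closed polygon it bounds. Suppose
that, for a matrix $A$ and a number $\beta\ge0$, every side $[v,w]$ satisfies
\begin{equation}\label{c1}
\ell_\psi([v,w])\le|A(w-v)|+\beta r .
\end{equation}
Then $\psi$ extends to a homeomorphism $g\colon T\to\Pi$ of class
$\W^{1,p}$ with $\int_T|Dg-A|^p\le Cr^2(|A|^p+\beta^p)$. If also
\begin{equation}\label{c2}
|\psi(w)-\psi(v)-A(w-v)|\le\beta r
\end{equation}
for every side, then for any $\theta>0$ we can have
$\int_T|Dg-A|^p\le r^2(\theta|A|^p+C_\theta\beta^p)$.
\end{lemma}
\begin{proof}
We may assume that $T$ is a fixed equilateral triangle centered at $0$. By
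the theorem of \cite{IO}, applied with exponent $p+1$, it suffices to find a
Lipschitz monotone extension $g$ with these bounds.

The length metric $d$ of $\Pi$ is CAT(0) \cite{Bi}. So geodesics are unique,
and two of them that start at the same point and have constant speed on
$[0,1]$ satisfy
$d(\gamma(t),\tilde\gamma(t))\le t\,d(\gamma(1),\tilde\gamma(1))$. We claim
that
\begin{equation}\label{crofton}
d(y,y')\le|y-y'|+\ell(\partial\Pi)-\ell(\partial\conv\Pi).
\end{equation}
Let a generic line meet $\Pi$ in $k\ge1$ segments. Let it meet the geodesic
from $y$ to $y'$ in $n$ points, and the segment $[y,y']$ in $n'$ points. The
geodesic crosses each of the $k$ segments at most once, so $n\le k$. Also
$n\equiv n'\pmod 2$. Hence $n\le n'+2k-2$. Integration over lines by
Crofton's formula gives \eqref{crofton}.

Choose $y_0\in\inte\Pi$. For $x\in\partial T$ let $\gamma_x$ be the geodesic
from $y_0$ to $\psi(x)$, and put $g(tx)=\gamma_x(t)$. Its speed in $t$ is at
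most $\ell(\partial\Pi)$, and its speed in $x$ is at most $t|\psi'|$. Thus
$g$ is Lipschitz, with $|Dg|\le C(|A|+\beta)$. It is onto, by degree theory,
and the fiber of $y_0$ is $\{0\}$. Let $y\ne y_0$. The set of points whose
geodesic from $y_0$ passes through $y$ is path connected, and so is its
complement in $\Pi$. These two sets cannot be linked, so
$\{x:y\in\gamma_x\}$ is connected. The fiber of $y$ is a continuous radial
graph over this set. Hence $g$ is monotone.

For the second assertion, the bound on $Dg$ and homogeneity reduce us to
showing that $\|Dg-A\|_2\to0$ as $\beta\to0$, uniformly for $|A|=1$, with a
suitable $y_0$. Expanding the square shows that, for a path $\gamma$ on
$[0,1]$,
\begin{equation}\label{straight}
|\gamma'|\le|b|+\beta,\quad|\gamma(1)-\gamma(0)-b|\le\beta
\quad\Longrightarrow\quad\int_0^1|\gamma'-b|^2\le4\beta|b|+\beta^2 .
\end{equation}
After a translation, \eqref{straight} gives $\psi(x)=Ax+o(1)$ on
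$\partial T$. The hull of $\Pi$ contains the images of the three vertices.
So \eqref{c1}, \eqref{c2} and \eqref{crofton} give
$d(y,y')\le|y-y'|+o(1)$. Either $A(\partial T)$ passes within
$\sup|\psi-A|$ of the origin, or $\psi$ winds around the origin as $A$ does.
In both cases we can take $y_0=o(1)$. Then $\gamma_x$ has speed
$|Ax|+o(1)$, and \eqref{straight} shows that the radial derivative of $g-A$
tends to $0$ in $L^2$. In particular $g-A\to0$ uniformly. Now apply
\eqref{straight} to $g$ on the segments $[tv,tw]$. This gives the same
conclusion for the derivative parallel to the sides.
\end{proof}

\section{Approximation inside a given pre-cell}

In local coordinates, Lemma \ref{precell} puts us in the following
situation. Nothing is assumed about $\partial\X$.

\begin{proposition}\label{planar}
Let $\X\subset\C$ be a bounded simply connected domain, and let
$\Y\subset\C$ be a bounded simply connected Jordan domain. Let
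$h\in\Ro^p(\X)$, $1\le p<\infty$, be a uniform limit of homeomorphisms of
$\X$ onto $\Y$. Then $h$ is a limit in $\Ro^p(\X)$ of maps that equal $h$ on
$\partial\X$ and take $\X$ homeomorphically onto $\Y$.
\end{proposition}

\begin{proof}
Note that $h(\partial\X)=\partial\Y$. The proof has five steps.

\smallskip
\textbf{Step 1.} \emph{Maps of the grid.} Fix $\eps>0$ and a triangulation
from Lemma \ref{grid}. Let $\Gamma$ be the union of its edges $e$. For a
family of numbers $\kappa=(\kappa_e)$ put
\[
\|\kappa\|=\Big(\sum_e|e|^{2-p}|\kappa_e|^p\Big)^{1/p}.
\]
Let $\mathscr N$ be the class of continuous maps
$\varphi\colon\Gamma\cup\partial\X\to\cY$ such that $\varphi=h$ on
$\partial\X$, $\|\ell_\varphi\|<\infty$, and $\varphi$ is a uniform limit on
$\Gamma$ of homeomorphisms of $\X$ onto $\Y$. By \eqref{good},
$h\in\mathscr N$. Call $\varphi^*\in\mathscr N$ an
\emph{$\eps'$-modification} of $\varphi$ if
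\[
\sup|\varphi^*-\varphi|\le\eps'\qquad\text{and}\qquad
\|(\ell_{\varphi^*}-\ell_\varphi)^+\|\le\eps' .
\]
Our first goal is a modification of $h$ that maps $\Gamma$ into $\Y$.

\smallskip
\textbf{Step 2.} \emph{Emptying a family of pockets.} Let
$\varphi\in\mathscr N$. Let $K\subset\X$ be a closed topological disk made
of triangles, with $\varphi$ nonconstant on $\Gamma\cap K$. Such disks
exhaust $\X$. The finitely many edges that meet $K$ without lying in it are
called \emph{outer}. Put
\[
\lambda_\varphi(s)=\sup\{\ell_\varphi(I):I\subset\partial K\text{ an arc},\
\diam\varphi(I)\le s\}.
\]
Since $\varphi|_{\partial K}$ is rectifiable, $\lambda_\varphi(s)\to0$ as
$s\to0$.

Let $\eta=\eta(\delta)$ bound the diameters of the pockets of crosscuts of
diameter at most $2\delta$, with $\eta\to0$ as $\delta\to0$. Take $\delta$
so small that $2\delta<\dist(y_*,\partial\Y)$ and
$\eta<\diam\varphi(\Gamma\cap K)$. Let $\mathcal S$ be a finite family of
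disjoint closed squares of side $\delta$ whose interiors meet $\partial\Y$.
For $S\in\mathcal S$ put
\[
H=\conv(S\setminus\Y),
\]
and let $H^t$ be the dilation of $H$ by the factor $1+t$ about a fixed
interior point. For small $t>0$ the sets $H^t$ are disjoint, with diameters
at most $2\delta$ and perimeters at most $5\delta$. Apply Lemma
\ref{pockets} to them. By compactness, we can select finitely many maximal
pockets $P$ such that the sets $P_+$ cover
$\partial\Y\cap\bigcup_{\mathcal S}S$.

\smallskip
\emph{(a) An almost short function.} Let $\rho=M$ on the shells
$H^t\setminus H$, and $\rho=1+t$ elsewhere. Here $M\ge2$ will be independent
of $t$. Let $P$ be a selected pocket, with crosscut
$\sigma\subset\partial H^t$. We construct a continuous function
$u\colon\cY\to\mathbb R$ that is an arclength parameter on $\sigma$ and
satisfies
\begin{equation}\label{short}
\ell(u\circ\gamma)\le\int_\gamma\rho\,ds
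\quad\text{for every rectifiable path $\gamma$ in $\cY$.}
\end{equation}
Apply Lemma \ref{pockets} to the single set $H$. No extreme point of $H$
lies in $\Y$, so its crosscuts are straight segments. On each closed maximal
pocket of $H$, let $r_0$ be the nearest point projection onto its segment.
Elsewhere in $\cY$ let $r_0$ be the identity. This map is continuous, does
not increase the length of paths, and omits $\inte H$. Each pocket of $H$
lies in a pocket of $H^t$. So $r_0$ fixes $\sigma$, by the maximality of
$P$.

Next define $r_1\colon\C\setminus\inte H\to\partial H^t$ as the radial
projection on $H^t\setminus\inte H$ and the nearest point projection outside
$H^t$. Its Lipschitz constant is $1+t$ on $\partial H$, is $1$ outside
$H^t$, and is at most some $M$ on the shell. Points moved by $r_0$ land on
$\partial H$, so $\ell(r_1r_0\gamma)\le\int_\gamma\rho\,ds$. As $\cY$ is a
disk, $r_1r_0$ lifts to the universal cover $\mathbb R$ of $\partial H^t$,
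parametrized by arclength. Let $u$ be this lift.

Define a measure on $\Gamma$ by $d\nu=(\rho\circ\varphi)\,d\ell_\varphi$. As
$t\downarrow0$ the shells decrease to the empty set. By dominated
convergence we can fix $t$ so that
\begin{equation}\label{nu}
\|\nu-\ell_\varphi\|\le\eta,\qquad(\nu-\ell_\varphi)(\partial K)\le\eta .
\end{equation}

\smallskip
\emph{(b) Collapsing.} Let $f_k\colon\X\to\Y$ be homeomorphisms converging
to $\varphi$ uniformly on $\Gamma$. We may take them piecewise linear and in
general position, so that $f_k(\partial K)$ crosses each selected crosscut
finitely many times, never at the image of a vertex. Fix a large $k$, and
for the moment identify $\X$ with $\Y$ by $f_k$.

The curve $\partial K$ is not contained in a closed selected pocket, because
$\diam K>\eta$. So each component of $\partial K\cap P$, together with a
subarc of $\sigma$, bounds a closed disk in $P\cup\sigma$. These disks are
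nested or disjoint. Keep the maximal ones, and denote a typical one by $W$.
Write $\partial W=\alpha\cup s$, with $\alpha\subset\partial K$ and
$s\subset\sigma$, and let $a$ be one of the two common ends. The set
$P\setminus\bigcup W$ is connected, misses $\partial K$ and reaches
$\partial\Y$. It therefore misses $K$. Consequently
$K\cap P\subset\bigcup W$. Moreover, the edges that leave $W$ from a vertex
on $\alpha$ are exactly the outer edges at that vertex.

Attach to $W$ along $\alpha$ a thin crescent $N\subset P\cup\sigma$, bounded
by $\alpha$ and a nearby arc $\alpha'$ with the same ends. Choose it so that
$N\cap\Gamma$ consists of $\alpha$ and one short end piece of each of these
outer edges, running from its vertex $v$ to $\alpha'$. We call these pieces
\emph{stubs}. The disks $N\cup W$ can be taken disjoint, and the stubs
shorter than $1/k$ in the original coordinates of $\X$.

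Let $R\colon W\to s$ be the retraction of Lemma \ref{tree} for the function
$u$. For each stub draw a crosscut of $N\cup W$, its \emph{track}, from the
end of the stub on $\alpha'$ to $R(v)$. Let it follow, within Fr\'echet
distance $1/k$, the path that runs along $\alpha$ from $v$ to $a$ and then
along $s$ to $R(v)$. Since $R|_\alpha$ is monotone, these paths are nested.
So the tracks can be drawn disjoint except for common ends, and in the same
order as the stubs.

Define $\Psi_k=R$ on $W$, let $\Psi_k$ be the identity on $\alpha'$, and let
it map each stub homeomorphically onto its track. The stubs cut $N$ into
disks, and the tracks cut $N\cup W$ into corresponding disks. The map just
defined is monotone between corresponding boundaries. Extend it by
homeomorphisms of the interiors. Do this for every $W$, and let $\Psi_k$ be
the identity elsewhere. The fibers of $\Psi_k\colon\cY\to\cY$ are points or
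fibers of the retractions $R$, so $\Psi_k$ is monotone. It moves points by
at most $\eta$. By Theorem \ref{Youngs}, $g_k=\Psi_k\circ f_k$ is a uniform
limit of homeomorphisms of $\X$ onto $\Y$.

\smallskip
\emph{(c) Passing to the limit.} We now drop the identification. Let
$I\subset\Gamma$ be an arc from $x$ to $x'$ that does not enter a stub. Then
$f_k(I)$ can leave a disk $W$ only through its base $s$, which $\Psi_k$
fixes. So $I$ splits into consecutive, possibly degenerate, arcs
$I_1,I_2,I_3$ of the following kind. Each of $f_k(I_1)$ and $f_k(I_3)$ is a
point or lies in a single disk $W$. Unless $I_1=I$, the ends of $f_k(I_2)$
are fixed by $\Psi_k$. Lemma \ref{tree} gives
\[
|g_k(x)-g_k(x')|\le\osc_{I_1}(u\circ f_k)+\diam f_k(I_2)
+\osc_{I_3}(u\circ f_k),
\]
each $u$ being the function of the relevant pocket. There are finitely many
such functions, and they are uniformly continuous. Hence, by \eqref{short},
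\begin{equation}\label{equi}
|g_k(x)-g_k(x')|\le\nu(I)+o(1)\qquad(k\to\infty),
\end{equation}
uniformly in $I$.

Next let $x\in\Gamma$ be close to $\partial\X$. Follow the triangles that
meet the segment from $x$ to its nearest boundary point. This gives a path
$I\subset\Gamma$ from $x$ that leaves every compact subset of $\X$ and stays
within $2\dist(x,\partial\X)$ of $x$. If $f_k(x)\in W$, then $f_k(I)$ leaves
the compact set $W\subset\Y$ through $s$. So in all cases
\begin{equation}\label{bdry}
|g_k(x)-f_k(x)|\le\max_u\osc_I(u\circ f_k)+\diam f_k(I).
\end{equation}
The right side tends to $0$ as $k\to\infty$ and $x\to\partial\X$.

It remains to handle the stubs. Pass to a subsequence along which the same
edge ends carry stubs, lying in the same pockets. The two arcs that a track
follows then converge, along a further subsequence. The first tends to a
piece of $\varphi|_{\partial K}$ lying in $\overline P$, and the second to a
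subarc of $\sigma$. So the track, suitably parametrized, converges to a path
of length at most $\lambda_\varphi(\eta)+5\delta$. At each of these edge
ends fix a segment on which $\varphi$ oscillates by less than $\eta$.
Reparametrize $g_k$ there, so that the track occupies the first half of the
segment and the rest is rescaled affinely. This amounts to composing with a
self-homeomorphism of $\X$.

By \eqref{equi}, \eqref{bdry} and the Arzel\`a--Ascoli theorem, a
subsequence of $g_k$ now converges uniformly on $\Gamma$. The limit
$\varphi^*$ extends continuously by $h$ to $\partial\X$, and
\begin{equation}\label{round}
\begin{gathered}
\sup|\varphi^*-\varphi|\le2\eta,\qquad
\ell_{\varphi^*}\le\nu\ \text{ as measures off the outer edges},\\
\ell_{\varphi^*}(e)\le\nu(e)+2\lambda_\varphi(\eta)+10\delta
\ \text{ for outer edges }e .
\end{gathered}
\end{equation}
In particular $\varphi^*\in\mathscr N$. We also have
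\begin{equation}\label{contact}
\varphi^*(\Gamma\cap K)\cap\partial\Y\subset
\varphi(\Gamma\cap K)\setminus\bigcup_{\mathcal S}S .
\end{equation}
Indeed, let $x\in\Gamma\cap K$ and $\varphi^*(x)\in\partial\Y$. If
$g_k(x)=f_k(x)$ lies outside the selected pockets for infinitely many $k$,
then $\varphi^*(x)=\varphi(x)$ lies outside the open sets $P_+$. Otherwise
$g_k(x)$ lies on a subarc of some $\sigma$ with both ends in
$f_k(\partial K)$. Then $\varphi^*(x)$ is an end of $\sigma$ and belongs to
$\varphi(\partial K)$. It lies on some $\partial H^t$, hence in none of the
sets $H\supset S\cap\partial\Y$.

\smallskip
\textbf{Step 3.} \emph{Leaving the boundary.} Consider the squares of side
$\delta$ centered on the lattice $\frac23\delta\,\mathbb Z^2$ whose
interiors meet $\partial\Y$. They cover $\partial\Y$ and split into four
families of disjoint squares. Apply Step 2 to these families in turn, with
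the same $K$. By \eqref{contact}, the final map takes $\Gamma\cap K$ into
$\Y$. By \eqref{nu} and \eqref{round}, each application satisfies
$\lambda_{\varphi^*}(s)\le\lambda_\varphi(s+4\eta)+\eta$. So all four
errors on the outer edges tend to $0$ with $\delta$, and the set of outer
edges does not depend on $\delta$. Thus, for every $\eps'>0$, every
$\varphi\in\mathscr N$ has an $\eps'$-modification that maps $\Gamma\cap K$
into $\Y$.

Now exhaust $\X$ by disks $K_n$ and put $\varphi_0=h$. Let $\varphi_n$ be an
$\eps_n$-modification of $\varphi_{n-1}$ that maps $\Gamma\cap K_n$ into
$\Y$. Choose the $\eps_n$ inductively so that $\sum\eps_n\le\eps'$ and
\[
\sum_{m>n}\eps_m<\dist\big(\varphi_n(\Gamma\cap K_n),\partial\Y\big).
\]
Length is lower semicontinuous. So $\varphi=\lim\varphi_n$ is an
$\eps'$-modification of $h$ with $\varphi(\Gamma)\subset\Y$.

\smallskip
\textbf{Step 4.} \emph{Separating the strands.} Choose numbers
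$0<\omega_e\le\eps'$ with $\|\omega\|\le\eps'$ and $\omega_e\to0$ as
$e\to\partial\X$. We construct an embedding $\psi\colon\Gamma\to\Y$,
polygonal on each edge, such that
\begin{equation}\label{psi}
\ell_\psi(e)\le\ell_\varphi(e)+\omega_e,\qquad
\sup_{x\in e}\dist(\psi(x),\varphi(e))\le\omega_e,\qquad
|\psi(v)-\varphi(v)|\le\omega_e
\end{equation}
for every edge $e$ and each of its ends $v$.

Since $h(\partial\X)\subset\partial\Y$, the rectifiable paths $\varphi|_e$
form a locally finite family in $\Y$. Triangulate $\Y$, locally finitely, so
that the triangles $\Delta$ meeting $\varphi(e)$ have diameter less than
$\omega_e/5$. Perturb the vertices of this triangulation generically. Then
its vertices miss $\varphi(\Gamma)$, and its sides miss the images of the
vertices of $\Gamma$. Also each $\varphi|_e$, parametrized by arclength,
meets its sides finitely many times and crosses at each of them. Call these
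events \emph{passages}, and mark one point of $\Gamma$ for each. Several
passages may occur at the same point $q\in\Y$.

Around the points $q$ take small disjoint closed disks $D_q$, each bisected
by the side through $q$. Let them contain no image of a vertex, and no whole
arc between consecutive passages. Let homeomorphisms $f_k$ converge to
$\varphi$ on $\Gamma$. For a given edge and large $k$, each passage at $q$
gives a subarc that $f_k$ maps to a crosscut of $D_q$ joining the two open
half circles. Outside these subarcs the image of the edge misses the sides
of the triangulation. The crosscuts of $D_q$ are disjoint, so they are
linearly ordered. By a diagonal argument we may assume that, at each $q$,
this order is eventually independent of $k$. Let $\psi$ send the passages at
$q$ to distinct points of the side, very near $q$ and in this order.

Cut $\Gamma$ at the marked points. The parts that $\varphi$ maps into a
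triangle $\Delta$ form a finite graph $\Gamma_\Delta$, whose leaves are
passages. Take $k$ large, and stop the $f_k$-image of each leaf edge at its
first arrival at $\partial\Delta$. This embeds $\Gamma_\Delta$ in $\Delta$.
The leaves arrive in the order chosen above, since disjoint arcs from a half
circle to its diameter preserve order.

Redraw this embedding as follows. Join the chosen points of $\partial\Delta$,
by very short disjoint segments, to points in strictly convex position
inside $\Delta$. Draw each component of $\Gamma_\Delta$ that has no vertex
of $\Gamma$ as a chord between these points. The chords are unlinked, hence
disjoint, and they cut a strictly convex region into convex parts. By the
Schoenflies theorem, the other components embed polygonally in these parts
with the prescribed leaves. In each part, shrink this embedding by a
homothety to a tiny neighborhood of an interior point, and reconnect its
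leaves along rays.

A chord is no longer than the arc of $\varphi$ it replaces, up to an error
that we can make as small as we wish. Each edge $e$ has at most two other
pieces, and each of them now has length less than $2\omega_e/5$. This proves
\eqref{psi}. Parametrize $\psi$ with constant speed on every edge.

\smallskip
\textbf{Step 5.} \emph{Filling the triangles.} Each curve $\psi(\partial T)$
bounds a closed polygon $\Pi_T\subset\Y$. Every point of
$\Gamma\setminus\partial T$ starts a path in $\Gamma\setminus\partial T$
that tends to $\partial\X$. To see this, go to a vertex outside $T$, choose
a linear function that is larger there than on $T$, and follow edges along
which it increases. The image of this path avoids $\partial\Pi_T$ and tends
to $\partial\Y$. So $\inte\Pi_T$ misses $\psi(\Gamma)$, and the interiors of
the polygons are disjoint.

Extend $\psi$ to each triangle by Lemma \ref{cone}. We obtain a continuous
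injection $g\colon\X\to\Y$ with $g(T)\subset\conv\psi(\partial T)$. By
\eqref{psi}, $g$ extends continuously by $h$ to $\partial\X$, and
$|g-h|\le\eps+2\eps'$. Being proper and open, $g$ is a homeomorphism onto
$\Y$.

We still have to choose $\eps'$. Take a finite family $\mathcal T_0$ of
triangles with $\sum_{T\notin\mathcal T_0}r_T^2|A_T|^p\le\eps^p$. Put
$\kappa_e=(\ell_\psi(e)-\ell_h(e))^+$, so that $\|\kappa\|\le2\eps'$.
Condition \eqref{c1} holds on every $T$ with $A=A_T$ and
\[
\beta_T=b_T+\frac1{r_T}\sum_{e\subset\partial T}\kappa_e .
\]
For $T\in\mathcal T_0$ add $4\eps'/r_T$ to $\beta_T$. Then \eqref{c2} holds
on these triangles too. For small $\eps'\le\eps$ we have
$\sum r_T^2\beta_T^p\le C\eps^p$. Use the second estimate of Lemma
\ref{cone} on $\mathcal T_0$ and the first one elsewhere. With \eqref{good}
this gives
\[
\int_\X|Dg-Dh|^p\le C\theta\Big(\int_\X|Dh|^p+\eps^p\Big)+C_\theta\,\eps^p .
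\]
Choose $\theta$ small, and then $\eps$ small.
\end{proof}

\section{Completing the proof of Theorem \ref{main}}

Cover $\cY$ by finitely many sets $\mathcal Q^i_+$, where each cell
$\mathcal Q^i$ has its closure in a coordinate disk. Let $\mathcal Q$ be one
of these cells and $\mathcal U$ its pre-cell. The preimage of the coordinate
disk, under the extension of $h$ to $\mathscr X$, is a simply connected
noncompact surface containing $\overline{\mathcal U}$. It is
$\mathscr C^1$-diffeomorphic to the plane. In these coordinates, Lemma
\ref{precell} and Proposition \ref{planar} apply to
$h\colon\overline{\mathcal U}\to\overline{\mathcal Q}$. Extend the resulting
maps by $h$ outside $\mathcal U$. We obtain replacements that are
arbitrarily close to $h$ in $\Ro^p(\X)$ and equal $h$ on $\partial\X$.

Do this for the cells one after another, each time using the pre-cell of the
current map. Good points stay good, so in the end every point of $\cY$ is
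good. The final map is therefore a homeomorphism of $\X$ onto $\Y$. This
proves (i)--(iv).

A planar homeomorphism in $\Ro^p(\X)$ is a limit in $\Ro^p(\X)$ of
$\mathscr C^\infty$-diffeomorphisms with the same boundary values. This is
\cite[Theorem 1.1 and Section 3.1]{IKO1} for $p>1$, and
\cite[Theorem 1.1]{HP} for $p=1$. The last assertion follows. \qed

\section{Approximation up to the boundary}

To prove Theorem \ref{closed} we must open up boundary arcs that are
squeezed to points. This requires a well-placed crosscut.

\begin{lemma}\label{crosscut}
Let $\Y\subset\C$ be a bounded simply connected Jordan domain. Let two
points $y_0,y_\infty$ divide $\partial\Y$ into closed arcs $\Upsilon_-$ and
$\Upsilon_+$. For small $\delta$ there is a unit speed crosscut
$\sigma\colon[0,L]\to\cY$ from $\Upsilon_-$ to $\Upsilon_+$, with
$L<7\delta$ and $\delta/2<|\sigma-y_0|<2\delta$. Moreover, there are
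continuous functions $u_\pm\colon\cY\to[0,L]$, locally Lipschitz in $\Y$
with an absolute constant, such that
\[
u_\pm(\sigma(s))=s,\qquad u_-=0\ \text{on }\Upsilon_-,\qquad
u_+=L\ \text{on }\Upsilon_+ .
\]
\end{lemma}
\begin{proof}
Let $\Sigma$ be the circle $|y-y_0|=\delta$. Among the paths in $\cY$ from
$\Upsilon_-$ to $\Upsilon_+$, minimize the lower semicontinuous functional
\[
\ell(\sigma)+20\,\ell(\sigma\setminus\Sigma)+20\dist(\sigma,\Sigma).
\]
An arc of $\Sigma$ competes, so the minimum is at most $2\pi\delta$. This
gives the bounds on $L$ and $|\sigma-y_0|$.

Suppose that a subarc $\sigma'$ can be replaced by a path of length at most
$t$, giving a competitor that passes within distance $t$ of $\sigma'$. The
distance to $\Sigma$ then grows by at most $\ell(\sigma'\setminus\Sigma)+t$.
So minimality gives $\ell(\sigma')\le41t$. This has three consequences.
\begin{enumerate}
\item $|s-s'|\le41|\sigma(s)-\sigma(s')|$ if the segment joining these
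points lies in $\cY$.
\item $\min\{s,L-s\}\le41\dist(\sigma(s),\partial\Y)$.
\item $L\le82\diam E$ for every continuum $E\subset\cY$ that meets
$\sigma$, $\Upsilon_-$ and $\Upsilon_+$.
\end{enumerate}
For (3), note that by connectedness some point of $E$ has a nearest boundary
point on each of $\Upsilon_\pm$. Replace all of $\sigma$ by the two segments
to these points. By (1) and (2), $\sigma$ is a crosscut.

Let $d(y,y')$ be the infimum of the diameters of continua in $\cY$ that join
$y$ to $y'$. This metric induces the usual topology of $\cY$, and it is
locally Euclidean in $\Y$. Let a continuum $E$ of diameter $t$ join
$\sigma(s)$ to $\Upsilon_-$. By (2), either $s\le41t$ or $L-s\le41t$. In the
second case, (3) applied to $E\cup\sigma[s,L]$ gives $L\le Ct$. Thus
$s\le C\,d(\sigma(s),\Upsilon_-)$, and likewise
$L-s\le C\,d(\sigma(s),\Upsilon_+)$.

Now let $E$ join $\sigma(s)$ to $\sigma(s')$. If (1) does not apply, both
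points are within $t$ of $\partial\Y$. By (2), each of $s,s'$ is within
$41t$ of an end of $[0,L]$. If the two ends differ, apply (3) as before.
Thus $|s-s'|\le C\,d(\sigma(s),\sigma(s'))$. The prescribed values of
$u_\pm$ are therefore $C$-Lipschitz for $d$. Extend them by McShane's
formula and truncate.
\end{proof}

\begin{lemma}\label{separate}
Let $1\le p\le2$. Let $h\in\Ro^p(\X)$ be a monotone map onto $\cY$ that
takes $\X$ homeomorphically onto $\Y$, and let $x_1\ne x_2$ lie in
$\partial\X$. Then $h$ is a limit in $\Ro^p(\X)$ of monotone maps $g$ with
$g(x_1)\ne g(x_2)$.
\end{lemma}
\begin{proof}
Assume that $h(x_1)=h(x_2)=y_0$. The fiber $I$ of $y_0$ is a boundary arc.
We shall change $h$ only over a tiny neighborhood of $y_0$. Take a small
cell with $y_0\in\mathcal Q_+$ whose boundary arc ends at points with
one-point fibers; only countably many points are excluded. Its pre-cell is a
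Jordan domain. Passing to coordinates, we may thus assume that $\X$ and $\Y$
are bounded simply connected planar Jordan domains.

Let $z$ be a conformal coordinate mapping $\X$ onto the upper half plane,
with $z=\infty$ outside $I$ and $z=0$ in $I$, strictly between $x_1$ and
$x_2$. Put $\xi=1-\frac1\pi\arg z$. Gradients and integrals refer to the
original coordinate of $\X$. By differentiation of measures, almost every
choice of the origin has the property that $\{|z|<r\}$ has area $O(r)$ in
$\X$. Make such a choice. The Dirichlet integral of $\xi$ is the same on all
dyadic half annuli. So H\"older's inequality gives
\begin{equation}\label{xi}
\nabla\xi\in L^p(\{|z|<r\})\qquad\text{for }p<2\text{ and }r<\infty .
\end{equation}

Let $y_\infty$ be the value of $h$ at $z=\infty$, and let $\Upsilon_\pm$ be
the images of the two real half axes. Take $\sigma$ and $u_\pm$ from Lemma
\ref{crosscut}. Let $P$ be the side of $\sigma$ adjacent to $y_0$, and put
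\[
V=h^{-1}(\overline P),\qquad 3\varrho=\min_{h^{-1}(\sigma)}|z| .
\]
As $\delta\to0$, we have $\diam P\to0$ and $V$ shrinks to $I$. Hence
$\varrho\to0$ and $\int_V|Dh|^p\to0$. Note that $\{|z|\le3\varrho\}\subset V$.

Map the half disk $\{|z|\le\varrho\}$ conformally or anticonformally onto
$\overline P$ by $F$, sending $-\varrho,0,\varrho$ to
$\sigma(0),y_0,\sigma(L)$. Extend $F$ to $|z|\ge\varrho$ by
$F(z)=F(\varrho^2/\bar z)$. Let $\zeta$ be a radial cutoff with bounded
Dirichlet integral, equal to $1$ for $|z|=\varrho$ and to $0$ for
$|z|\ge2\varrho$. On $W=V\cap\{|z|\ge\varrho\}$ define
\[
u=\zeta\big[(1-\xi)\,u_-\circ F+\xi\,u_+\circ F\big]
+(1-\zeta)\big[(1-\xi)\,u_-\circ h+\xi\,u_+\circ h\big].
\]
Then $u=0$ on the negative real axis and $u=L$ on the positive one. Also
$\sigma\circ u=F$ on the semicircle $|z|=\varrho$, and $\sigma\circ u=h$ on
$h^{-1}(\sigma)$.

Collapse the fibers of $h$ over the ends of $\sigma$ to points; $u$ is
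constant on each of them. Then $W$ becomes a closed disk, and
$h^{-1}(\sigma)$ becomes a boundary arc $s$ on which $u$ is injective. Let
$R$ be the retraction of Lemma \ref{tree}. We have $u\circ R=u$ on all of
$\partial W$: on the semicircle by the last assertion of that lemma, and on
the two real sides because $u$ is constant there. The oscillation
inequality, applied to segments, gives $|\nabla(u\circ R)|\le C|\nabla u|$.
Put
\[
g=F\ \text{ for }|z|\le\varrho,\qquad g=\sigma\circ u\circ R\ \text{ on }W,
\qquad g=h\ \text{ off }V .
\]
This map is continuous. Its fibers are points, fibers of $h$ or fibers of
$R$, so it is monotone. For small $\delta$ it sends $x_1$ and $x_2$ to the
two ends of $\sigma$. Clearly $|g-h|\le\diam P$. On $W$,
\[
|Dg|\le C\big(|Dh|+|DF|+\delta|\nabla\zeta|+\delta|\nabla\xi|\big).
\]
The Dirichlet integral of $F$ is four times the area of $P$. So $DF$ and
$\delta\nabla\zeta$ tend to $0$ in $L^2(\X)$, hence in $L^p(\X)$. For $p<2$
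the last term tends to $0$ by \eqref{xi}.

For $p=2$, the square of its norm is at most a constant times
$\delta^2\log(1/\varrho)$. Fix $r_0$ with $[-r_0,r_0]\subset I$. The
continuum $h^{-1}(\sigma)$ meets every semicircle $|z|=r$ with
$3\varrho<r<r_0$. So each of these semicircles contains an arc in $V$ along
which $|h-y_0|$ grows from $0$ to $\delta/2$. The Cauchy--Schwarz inequality
and integration in $r$ give
\[
\delta^2\log\frac{r_0}{3\varrho}\le C\int_V|Dh|^2\longrightarrow0 .
\]
Hence $g\to h$ in $\Ro^p(\X)$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed} for $p\le2$]
By Theorem \ref{Youngs}, the monotone maps form a closed subset
$\mathscr M$ of $\Ro^p(\X)$. For disjoint compact sets $E,E'\subset\cX$, the
set
\[
\{g\in\mathscr M:g(E)\cap g(E')=\emptyset\}
\]
is open in $\mathscr M$. It is dense if $E\subset\X$, by Theorem \ref{main}.
It is also dense if $E$ and $E'$ are boundary points, by Theorem \ref{main}
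and Lemma \ref{separate}. Take countably many pairs of the first kind that
separate each point of $\X$ from each other point of $\cX$. Take also all
pairs from a countable dense subset of $\partial\X$. By Baire's theorem the
intersection of the corresponding sets is dense. For a map in this
intersection, a fiber with more than one point would be a continuum in
$\partial\X$. It would then contain two points of the dense subset, which is
impossible. So the map is a homeomorphism of $\cX$ onto $\cY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed} for $p>2$]
Put $q=p/(p-2)$. Let $w\colon[0,1]\to[1,2]$ be continuous, with infinite
$q$-variation on every interval. A Weierstrass function of H\"older exponent
less than $1/q$ will do. Define
\begin{align*}
\Y&=\{re^{i\theta}:0<r<1,\ |\theta|<w(r)\},\\
\X&=\{(1+r)e^{i\theta}:0<r<1,\ |\theta|<w(r)\}.
\end{align*}
These are Jordan domains, and $h(z)=z-z/|z|$ is a smooth monotone map of
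$\cX$ onto $\cY$. Suppose that $g\colon\cX\to\cY$ is a homeomorphism of
class $\W^{1,p}(\X)$ with $|g-h|<1$. The sector $1<|z|<2$, $|\arg z|<1$ lies
in $\X$. By Morrey's inequality, $g$ is H\"older continuous with exponent
$1/q$ on the arc $J=\{e^{i\theta}:|\theta|\le1\}$. So the arc $g(J)$ has
finite $q$-variation. But it lies in $\partial\Y\cap\{|y|<1\}$, and hence
contains an arc $\{re^{\pm iw(r)}:r_1\le r\le r_2\}$ with $0<r_1<r_2$. This
contradicts the choice of $w$.
\end{proof}

\section{Applications to Plates and Films}

Consider an energy $\mathscr E[h]=\int_\X\mathbf E(x,h,Dh)\,dx$, where
$\mathbf E$ is continuous and $|\mathbf E(x,y,A)|\le c\,(1+|A|^p)$. It is
continuous on $\Ro^p(\X)$. So Theorems \ref{main} and \ref{closed} exclude
the Lavrentiev phenomenon for plates and films with arbitrary Jordan
boundaries.

\begin{corollary}
Let $1\le p<\infty$, and prescribe boundary values on an arbitrary subset of
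$\partial\X$. The infimum of $\mathscr E$ over the monotone maps in
$\Ro^p(\X)$ with these values equals its infimum over those that take $\X$
homeomorphically onto $\Y$. If no values are prescribed and $p\le2$, it also
equals the infimum over the $\W^{1,p}$-homeomorphisms of $\cX$ onto $\cY$.
\end{corollary}

In particular, a boundary homeomorphism between Jordan domains has a
homeomorphic $\W^{1,p}$-extension as soon as it has a monotone one.

\end{document}
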